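# Constrained MC for QCD evolution of two beams with a predefined boson four-momentum

Claude

*Autonomous unpublished manuscript*

**Abstract.** The constrained Monte Carlo (CMC) of Jadach, Płaczek, Skrzypek, Stephens and Wąs generates the rapidity-ordered shower of one beam, with the energy fraction and type of the last parton predefined. We construct a CMC for both beams together, in which the two parton types and all four momentum components of the produced boson are predefined. The events have unit weight, conserve four-momentum exactly and contain any number of quark–gluon transitions. No table of evolved distributions, adaptive integrator or root finding is used. We prove that, away from the kinematic limit, the mean number of trials is bounded uniformly in the boson transverse momentum, down to zero. At fixed momentum fractions the hard scale $Q$ enters the bound only through the evolution length $\tau\sim\ln\ln Q$. Imposing the same constraint by rejection on a longitudinal CMC is shown to cost at least a power of $Q$. All results are analytic, and the constants are not optimized.

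## 1 Introduction

Measurements of $W$, $Z$ and Higgs production are differential in the mass $M$, rapidity $Y$ and transverse momentum $q_T$ of the boson. It is therefore natural to ask a parton shower Monte Carlo (MC) for the radiation that accompanies a *given* boson momentum. This requires solving a constraint which involves every emission from both beams.

Backward evolution [2] fixes the longitudinal variables with the help of tabulated parton distributions. The tables must match the shower and its cut-off [3,4]. With tables that also depend on transverse momentum, as in CASCADE [5], the transverse momenta of the incoming partons can be fixed too.

The CMC technique [6,7] dispenses with such tables. Ref. [1] extended it to rapidity ordering with $\alpha_S(k^T)$ and a minimum $k^T$. That algorithm treats one beam and one kinematic constraint. It truncates the number of quark–gluon transitions at four, uses the adaptive integrator FOAM, and solves a transcendental equation in each bremsstrahlung segment. Two CMCs were later joined for $W/Z$ production [8,9], with $q_T$ still an output. Resummation programs either obtain $q_T$ from generated emissions [10] or prescribe it without generating them [11]. We know of no exact shower algorithm with predefined $q_T$ and a proven bound on its cost.

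The aim of this work is to provide one. Let $Q=(M^2+q_T^2)^{1/2}$, let $x_{1,2}=Qe^{\pm Y}/\sqrt s$, and let $\lambda$ be the minimum $k^T$. Define

$$\tau=\int_\lambda^Q\frac{dk}{k}\frac{\alpha_S(k)}{\pi},\qquad \delta=1-\frac{Q+q_T}{\sqrt s\,e^{-|Y|}} .$$

Here $\delta$ measures the distance from the kinematic limit. Our algorithm is exact for every boson momentum. For $\delta Q\ge16\lambda$ its mean number of trials is at most

$$\mathcal B=(x_1x_2)^{-c}\Big(\frac{2+\tau}{\delta}\Big)^{c(1+\tau)},\tag{1}$$

where $c$ depends only on the number of flavours and on the input distributions. The evolution length grows very slowly. With three flavours, $\Lambda=0.25$ GeV and $\lambda=1$ GeV, it is about $0.33$ at $Q=100$ GeV and $0.45$ at $Q=10$ TeV.

Several ingredients come from earlier work. Letting the initial momentum fraction absorb a longitudinal constraint is the class II method of ref. [7]. Letting one hard emission resolve a constraint is the idea of the class I method [6,1]. Partitions of unity are standard in multichannel integration [12]. Guided Markov proposals are discussed in ref. [13], and exact rejection by Poisson thinning in ref. [14]. The scale that dominates at small $q_T$ was found by Parisi and Petronzio [15]. What is new is the treatment of the vector constraint together with recoil and flavour changes, and the proof of the bound (1).

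The paper is organized as follows. Section 2 defines the distribution to be generated. Section 3 constructs the algorithm and proves that it is exact. Section 4 gives a closed form for the auxiliary function that it needs. Section 5 proves the bound (1) and compares it with simple rejection. Section 6 summarizes, and one estimate is deferred to the Appendix.

## 2 Evolution kernel and variables

### 2.1 Kernel and form-factor

We use kernel (C′) of ref. [1]. It has leading-logarithmic splitting functions, with the coupling evaluated at the transverse momentum $k$ of the emission and the cut-off $k>\lambda$ for all transitions. Put

$$a(k)=\frac{\alpha_S(k)}{\pi}\theta_{k>\lambda}=\frac{2\,\theta_{k>\lambda}}{\beta_0\ln(k/\Lambda)},\qquad S(\mu)=\int_0^\mu a(k)\frac{dk}{k},$$

so that $\tau=S(Q)$. We assume $\lambda\ge e\Lambda$ and $n_f\le6$, with $\beta_0=11-2n_f/3$.

Let $a_0=a(\lambda^+)\le2/7$. Let $\hat a(\mu)$ equal $a(\mu)$ for $\mu>\lambda$ and $a_0$ otherwise. Write $\ln_+y=\max(\ln y,0)$. Since $\ln(k/\Lambda)\ge1$ whenever $a(k)\neq0$,

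$$a(k)\le\hat a(\mu)\big(1+\ln_+(\mu/k)\big)\qquad\text{for all }k,\mu .\tag{2}$$

For a parent $f'$ and a daughter $f$ define $w_{ff'}(z)=z(1-z)P^{(0)}_{ff'}(z)$. With $q$ standing for any quark or antiquark,

$$\begin{aligned}w_{qq}&=\tfrac43z(1+z^2),&w_{GG}&=6(1-z+z^2)^2,\\ w_{Gq}&=\tfrac43(1-z)\big(1+(1-z)^2\big),&w_{qG}&=\tfrac12z(1-z)\big(z^2+(1-z)^2\big).\end{aligned}$$

Let $W_f=\sum_{f'}w_{f'f}$, $A_q=8/3$ and $A_G=6$. In terms of $\zeta=z(1-z)$ one finds $W_q=\frac43(2-3\zeta)$ and $W_G=6(1-\zeta)^2+n_f\zeta(1-2\zeta)$. Hence

$$A_fz^2\le w_{ff}(z)\le W_f(z)\le A_f .\tag{3}$$

We also need simplified kernels $\bar w_{ff'}\ge w_{ff'}$ that do not increase with $z$:

$$\bar w_{ff}=b_{ff}=A_f,\qquad \bar w_{ff'}=b_{ff'}(1-z)\quad(f\ne f').$$

Here $b_{Gq}=8/3$, $b_{qG}=1/2$, and the other off-diagonal entries vanish. We put $B=\max_f\sum_{f'}b_{ff'}$.

The momentum sum rule gives the virtual part of the kernel,

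$$V_f(\mu)=\int_0^\mu\frac{dk}{k}a(k)W_f(1-k/\mu).$$

By eq. (3), for $\mu'\ge\mu$,

$$A_f\int_0^\mu\frac{dk}{k}a(k)\Big(1-\frac k\mu\Big)^2\le V_f(\mu')\le A_fS(\mu').\tag{4}$$

### 2.2 Relating the two showers to four-momenta

We work in the frame where the boson has zero rapidity, so both of its light-cone components equal $Q$. The beams $\sigma=1,2$ have light-cone momenta $P_\sigma=Q/x_\sigma$, with $P_1P_2=s$. We assume $\lambda<Q<P_\sigma$.

Each beam radiates into its own hemisphere, or *side*, where the rapidity $\eta>0$ is counted towards that beam. An emission $(\eta,\mathbf k)$ has light-cone component $\ell=ke^\eta$ along its own beam and $ke^{-\eta}$ along the other. The evolution time of ref. [1] is $t=\ln P_\sigma-\eta$.

On each side we number the emissions outwards, $0<\eta_1<\dots<\eta_n$. At the hard process the parton line has the predefined type $f_0=f_0^\sigma$ and light-cone momentum $u_0=p$. Beyond the $i$-th emission it has type $f_i$ and momentum $u_i=u_{i-1}+\ell_i$. We put $z_i=u_{i-1}/u_i$ and write $f(\eta)$, $u(\eta)$ for the corresponding step functions.

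The input distributions $\rho_f(x)=xD_f(\ln\lambda,x)$ may differ between the beams and vanish for $x\ge1$. For $0<x<1$ we assume

$$0\le\rho_f(x)\le c_+x^{-\omega},\qquad \rho_{f_0}(x)\ge c_-(1-x)^\nu,$$

with positive constants $c_\pm,\omega,\nu$.

In the iterative solution for $xD$ [1,16], each emission contributes $a(k)\,zP^{(0)}(z)\,dt\,du/u=a(k)\,w(z)\,d\eta\,d\ell/\ell$. Thus $xD_{f_0}(\ln P_\sigma,x)$, at $x=p/P_\sigma$, is the total integral of

$$dC_\sigma(p)=\rho_{f_n}\Big(\frac{u_n}{P_\sigma}\Big)\,e^{-\int_0^\infty V_{f(\eta)}(u(\eta)e^{-\eta})d\eta}\prod_{i=1}^nw_{f_{i-1}f_i}(z_i)\,a(k_i)\,\frac{d\eta_i\,d^2\mathbf k_i}{2\pi k_i^2}.$$

Sums over $n$ and the flavours are understood. This is the distribution generated in ref. [1], without truncation.

Conservation of the two light-cone components requires

$$p_1=Q+\sum_{\text{side }2}k_ie^{-\eta_i},\qquad p_2=Q+\sum_{\text{side }1}k_ie^{-\eta_i}.\tag{5}$$

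The total primordial transverse momentum $\mathbf k_0$ has the density $g(\mathbf k_0)=e^{-k_0^2/\lambda^2}/(\pi\lambda^2)$. For a boson of transverse momentum $\mathbf q$, with $|\mathbf q|=q_T$, our target distribution is

$$dZ=\frac{Q^2}{p_1p_2}\,dC_1(p_1)\,dC_2(p_2)\,g(\mathbf k_0)\,d^2\mathbf k_0\;\delta^2\Big(\mathbf q+\sum_i\mathbf k_i-\mathbf k_0\Big).\tag{6}$$

The sum runs over both sides, and the first factor converts $xD$ into $D$. A hard-process factor depending only on the boson momentum and on $f_0^1,f_0^2$ would be a constant here. We denote the total integral by $Z$. The event without emissions has the explicit weight

$$Z_\emptyset=g(\mathbf q)\prod_\sigma\rho_{f_0^\sigma}(x_\sigma)\,e^{-\int_0^\infty V_{f_0^\sigma}(Qe^{-\eta})d\eta}.$$

## 3 Constrained Monte Carlo for the four-momentum

### 3.1 Resolving the transverse constraint

If a single emission resolves the $\delta$-function in eq. (6), its factor $1/k^2$ enters the MC weight. This factor varies over many orders of magnitude. We remove it in three steps.

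*Step one: a partition of unity.* Put $X=\sum_ik_i^2$, summed over the emissions of both sides. If there is at least one emission, then $\lambda^2<X\le(\sum k_i^+)(\sum k_i^-)\le s$. Introduce

$$\kappa_j=2^j\lambda,\qquad\bar\eta_{\sigma j}=\ln_+(4P_\sigma/\kappa_j),\qquad j=0,\dots,J,$$

where $J$ is the first index with $\kappa_J\ge\sqrt s$. Call an emission on side $\sigma$ *eligible* for $j$ if $\eta<\bar\eta_{\sigma j}$. Let $X_j$ be the part of $X$ due to eligible emissions. We claim that

$$\frac15\le F\equiv\sum_j\frac{X_j}{\kappa_j^2}\,e^{-X/\kappa_j^2}\le2 .\tag{7}$$

The numbers $y_j=X/\kappa_j^2$ form a geometric sequence of ratio 4. So $F\le\sum_jy_je^{-y_j}\le\frac43+\frac12$.

For the lower bound, note that $\sum\ell_i<P_\sigma$ on each side. The ineligible emissions of one side therefore have $\sum k_i\le\kappa_j/4$, and $X_j\ge X-\kappa_j^2/8$. Some $y_j$ lies in $[\frac12,2]$, and on this interval $(y-\frac18)e^{-y}>\frac15$. This proves eq. (7).

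We can now split $dZ$, apart from the empty event, into channels $(\sigma,j)$. In each channel one eligible emission on side $\sigma$ is *marked* with a star, and the distribution is

$$\frac{k_*^2}{\kappa^2}\,\frac{e^{-X/\kappa^2}}{F}\,dZ,\qquad\kappa=\kappa_j .\tag{8}$$

Summing over channels and marks gives back $dZ$.

*Step two: a shift towards the recoil direction.* Let $\mathbf e=-\mathbf q/q_T$, or any unit vector if $q_T=0$. Define

$$T(\mathbf k)=\exp\big(-k^2/\kappa^2+\mathbf e\cdot\mathbf k/\kappa\big).$$

On the support of the $\delta$-function, $\mathbf e\cdot(\sum\mathbf k_i-\mathbf k_0)=q_T$. Therefore

$$g(\mathbf k_0)\,e^{-X/\kappa^2}=e^{-q_T/\kappa+\lambda^2/4\kappa^2}\;g\Big(\mathbf k_0+\frac{\lambda^2\mathbf e}{2\kappa}\Big)\prod_iT(\mathbf k_i).\tag{9}$$

The factor $e^{-q_T/\kappa}$ will suppress the channels with $\kappa\ll q_T$. We shall use

$$T\le e^{1/4},\qquad kT\le\kappa,\qquad\langle T\rangle_{\rm azimuth}=e^{-k^2/\kappa^2}I_0(k/\kappa)\le e^{-3k^2/4\kappa^2}.\tag{10}$$

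*Step three: integration over $\mathbf k_*$.* The constraint sets

$$\mathbf k_*=\mathbf k_0-\mathbf q-\sum_{i\ne*}\mathbf k_i .\tag{11}$$

The factor $k_*^2$ in eq. (8) cancels the singular one. The marked vertex, between the types $f$ and $f'$, then contributes the bounded factor $a(k_*)w_{ff'}(z_*)T(\mathbf k_*)\,d\eta_*/(2\pi\kappa^2)$.

### 3.2 Simplified chains

The true momenta $u(\eta)$ are known only after both sides have been generated, through eqs. (5) and (11). We therefore generate the unmarked emissions with

$$\tilde u(\eta)=Q+\sum_{i\neq*,\ \eta_i<\eta}\ell_i ,$$

where the sum is over one side only. The marked emission and the recoil from the other side can only add momentum to the line. Hence

$$u\ge\tilde u,\qquad z_i\ge\tilde z_i\equiv\frac{\tilde u(\eta_i)}{\tilde u(\eta_i)+\ell_i},\qquad w(z_i)\le\bar w(z_i)\le\bar w(\tilde z_i).\tag{12}$$

For each side and each $j$, take positive functions $h_f(\eta,u)$, absolutely continuous in $\eta$. The *simplified chain* starts from $(f_0,Q)$ at $\eta=0$ and runs to $\bar\eta\equiv\bar\eta_{\sigma0}$. It jumps from $(f,\tilde u)$ to $(f',\tilde u+\ell)$ with density

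$$\bar w_{ff'}(\tilde z)\,\frac{h_{f'}(\eta,\tilde u+\ell)}{h_f(\eta,\tilde u)}\,T(\mathbf k)\,a(k)\,\frac{d\eta\,d^2\mathbf k}{2\pi k^2}.\tag{13}$$

Let $R_f(\eta,\tilde u)$ be its total jump rate. We call $h$ a *guide* if $R$ is bounded and, for some constant $\Theta$ and all $u\ge\tilde u\ge Q$,

- (G1) $h_f(\bar\eta,\tilde u)\ge\rho_f(u/P_\sigma)$;
- (G2) $R_f(\eta,\tilde u)+\partial_\eta\ln h_f(\eta,\tilde u)\le V_f(ue^{-\eta})$;
- (G3) $\bar w_{ff'}\big(\frac{Q}{Q+\ell}\big)T(\mathbf k)\,h_{f'}(\eta,\tilde u)\le\Theta\,b_{ff'}h_f(\eta,\tilde u)$.

A guide only has to satisfy these inequalities. It need not solve any evolution equation.

### 3.3 The algorithm and its weight

With $h^1,h^2$ the guides of the two sides for the index $j$, define

$$\mathcal M_{\sigma j}=\frac{5a_0\Theta B}{2\pi}\,\frac{\bar\eta_{\sigma j}}{\kappa_j^2}\,e^{-q_T/\kappa_j+\lambda^2/4\kappa_j^2}\,h^1_{f_0^1}(0,Q)\,h^2_{f_0^2}(0,Q),\tag{14}$$

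and $\mathcal M=Z_\emptyset+\sum_{\sigma,j}\mathcal M_{\sigma j}$. One trial proceeds as follows.

- With probability $Z_\emptyset/\mathcal M$, accept the empty event. Otherwise choose a channel, $(\sigma,j)$ having probability $\mathcal M_{\sigma j}/\mathcal M$.
- Generate $\eta_*$ uniformly in $(0,\bar\eta_{\sigma j})$, and $\mathbf k_0$ from the shifted Gaussian in eq. (9).
- Run the two simplified chains. At $\eta_*$ on side $\sigma$, keep $\tilde u$ and pass from the current type $f$ to $f'$ with probability $b_{ff'}/B$. With the remaining probability, reject.
- Compute $\mathbf k_*$ from eq. (11), then $p_1,p_2$ from eq. (5), then all $u_i$ and $z_i$. Reject if $k_*\le\lambda$, or if $u_n\ge P_\sigma$ on either side.
- Accept with probability $\mathcal W$.

The weight is

$$\mathcal W=\frac1{5F}\cdot\frac{a(k_*)}{a_0}\cdot\frac{w_{ff'}(z_*)T(\mathbf k_*)\,h_{f'}(\eta_*,\tilde u)}{\Theta\,b_{ff'}\,h_f(\eta_*,\tilde u)}\cdot\mathcal W_1\mathcal W_2,\tag{15}$$

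$$\mathcal W_\sigma=\frac Q{p_\sigma}\cdot\frac{\rho_{f_n}(u_n/P_\sigma)}{h_{f_n}(\bar\eta,\tilde u(\bar\eta))}\prod_{i\ne*}\frac{w_{f_{i-1}f_i}(z_i)}{\bar w_{f_{i-1}f_i}(\tilde z_i)}\;e^{-\int_0^{\bar\eta}[V-R-\partial_\eta\ln h]\,d\eta}.\tag{16}$$

In the exponent, $V$ is evaluated on the true line $u(\eta)$, while $R$ and $h$ are evaluated on $\tilde u(\eta)$.

**Theorem 1.** *For any guides, $0\le\mathcal W\le1$. If $Z>0$, the accepted events have exactly the distribution $dZ/Z$, and the mean number of trials is $\mathcal M/Z$.*

*Proof.* The first factor of eq. (15) is at most 1 by eq. (7), and the second by the definition of $a_0$. The third is at most 1 by (G3), since $z_*\ge Q/(Q+\ell_*)$. The factors of eq. (16) are at most 1 by eq. (5), (G1), eq. (12) and (G2), in that order.

In an event with non-zero $dZ$, all emissions have $\eta<\ln(P_\sigma/\lambda)<\bar\eta$, and $V$ vanishes beyond that rapidity. So the chains cover the support of $dZ$.

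The density of a simplified chain is the product of the factors (13) times $e^{-\int R\,d\eta}$. The ratios of guides in this product telescope to

$$\frac{h_{f_n}(\bar\eta,\tilde u(\bar\eta))}{h_{f_0}(0,Q)}\,e^{-\int\partial_\eta\ln h\,d\eta}.$$

On the marked side there is an additional factor $h_f/h_{f'}$ at $\eta_*$. The marked vertex is generated with density $(b_{ff'}/B)\,d\eta_*/\bar\eta_{\sigma j}$.

Now divide the target (8), rewritten with eqs. (9) and (11), by the generated density, including the channel probability. The shifted Gaussian cancels, and so do the factors $T\,a/(2\pi k^2)$ of the unmarked emissions. By eq. (14), what remains is $\mathcal M\mathcal W$. One trial therefore produces accepted events with the measure $dZ/\mathcal M$. ∎

In particular, $\mathcal M\mathcal W$ is an unbiased estimator of $Z$, with $\mathcal W=1$ for the empty event and $\mathcal W=0$ after an early rejection.

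## 4 An explicit guide with quark–gluon transitions

Fix a side and an index $j$, and put

$$K=2\kappa_j,\qquad\mu_0=Qe^{-\eta},\qquad d=\ln_+(\mu_0/K),\qquad\Delta=\max\big(S(\mu_0)-S(K),0\big).$$

The factor $T$ suppresses emissions above $K$, which costs a Sudakov exponent $A_f\Delta$ per unit rapidity. This cost is larger for a gluon. A line that ends as a gluon can avoid it by remaining a quark until close to the hard process, at the price of a transition suppressed by $e^{-d}$. The guide must allow for such histories. We therefore limit the difference between the two exponents:

$$\varphi_q(\Delta)=A_q\Delta,\qquad\varphi_G(\Delta)=\min\big(A_G\Delta,\ A_q\Delta+\tfrac56\big).$$

With $\gamma=B(10+2/\omega)$, define

$$h_f(\eta,u)=c_+\Big(\frac u{P_\sigma}\Big)^{-\omega}\exp\Big(-\int_\eta^{\bar\eta}\big[\varphi_f(\Delta)-\gamma\,\hat a(\mu_0)\big]d\eta'\Big).\tag{17}$$

The integrand is evaluated at $\eta'$, and the integral is elementary. The difference $\varphi_G-\varphi_q$ lies in $[0,\frac56]$ and vanishes for $\mu_0\le K$. Hence

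$$1\le h_q/h_G\le e^{5d/6}.\tag{18}$$

**Lemma.** *Eq. (17) is a guide, with $\Theta=e^{1/4}$.*

*Proof.* Condition (G1) follows from the bound on the input. Condition (G2) is proved in the Appendix.

For $f=f'$, or for $d=0$, condition (G3) follows from $T\le e^{1/4}$. Otherwise $\ell/(Q+\ell)\le k/\mu_0$. Eqs. (10) and (18) then bound the left side of (G3) by $b_{ff'}h_f\,(\kappa/\mu_0)e^{5d/6}\le b_{ff'}h_f/2$.

In the same way, the factor multiplying $a(k)\,d\eta\,d^2\mathbf k/(2\pi k^2)$ in eq. (13) is at most

$$b_{ff'}\max(1,k/K)\,T(\mathbf k)\le2b_{ff'}\min(1,K/k).\tag{19}$$

Hence $R\le2a_0B\big(1+\ln(K/\lambda)\big)$ is bounded. ∎

Eq. (19) also provides the overestimate needed to generate the chains with the veto algorithm [16].

## 5 Efficiency of the algorithm

Below, $c$ and $C$ denote positive constants that depend only on $n_f,\omega,\nu,c_\pm$ and may change from line to line. One *operation* is an arithmetic step, an elementary function, a random number, or a one-dimensional integral of an explicit function. Such integrals are also evaluated event by event in ref. [1].

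**Theorem 2.** *Let $\delta Q\ge16\lambda$, and use the guide (17). Then, for any $f_0^1,f_0^2$, the mean number of trials is at most the quantity $\mathcal B$ of eq. (1). The mean number of operations per accepted event, including initialization, is at most $\mathcal BL$, where $L=\ln(4s/\lambda^2)$.*

We first show that $\mathcal M$ is dominated by a range of "central" channels. We then bound $Z$ from below in each of them.

### 5.1 Upper bound on the simplified integral

Let $A=A_{f_0^1}+A_{f_0^2}$ and $K_j=2\kappa_j$. Define

$$\Psi(K)=\sum_\sigma\int_K^Q\frac{d\mu}\mu\,\varphi_{f_0^\sigma}\big(S(\mu)-S(K)\big),\qquad r(K)=A\,a(K)\ln_+\frac QK,$$

with $\Psi=0$ for $K\ge Q$. Both functions are non-increasing for $K\ge2\lambda$.

We have $\int_0^{\bar\eta}\hat a(\mu_0)d\eta=\tau+a_0\ln(4/x_\sigma)$. Also $\bar\eta_{\sigma j}\le4l_j/x_\sigma$, where $l_j=1+\ln_+(Q/\kappa_j)$. Eqs. (14) and (17) therefore give

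$$\mathcal M_{1j}+\mathcal M_{2j}\le C(x_1x_2)^{-c}e^{c\tau}\,m_j,\qquad m_j=\frac{a_0l_j}{\kappa_j^2}\,e^{-q_T/\kappa_j-\Psi(K_j)}.\tag{20}$$

We need two properties of $\Psi$:

$$r(K)\le\tfrac{13}6\ \Longrightarrow\ \Psi(K)=A\int_K^\infty\frac{dk}k\,a(k)\ln_+\frac Qk,\tag{21}$$

$$r(K)\ge\tfrac{13}6\ \Longrightarrow\ -\frac{d\Psi}{d\ln K}\ge\tfrac{13}6 .\tag{22}$$

To prove them, note that $\varphi_G(\Delta)=A_G\Delta$ for $\Delta\le\frac14$, and that $S(\mu)-S(K)\le a(K)\ln(\mu/K)$. If a gluon enters the hard process, then $A\ge26/3$, so $13/(6A)\le\frac14$.

In the first case every $\varphi$ is therefore linear over the whole range. Exchanging the order of integration gives eq. (21).

In the second case we use $-d\Psi/d\ln K=a(K)\sum_\sigma\int_K^Q\varphi'\,d\mu/\mu$. A quark side contributes $A_qr/A$. A gluon side contributes at least $A_G\min(r/A,\frac14)$. Each contribution is at least $13A_f/(6A)$, and their sum gives eq. (22).

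The Parisi–Petronzio scale lies at $r=2$. It is essential that the threshold $13/6$ exceeds this value.

Call $j$ *central* if

$$q_T\le\kappa_j\le2Q\qquad\text{and}\qquad r(K_j)\le\tfrac{13}{6}.$$

The central indices form an interval $[j_-,j_+]$. It is not empty, because the index with $Q<\kappa_j\le2Q$ is central. For $j>j_+$ we have $m_j\le e\,4^{j_+-j}m_{j_+}$.

Now let $j=j_--i$ with $i\ge1$. The index $j_--1$ violates either $q_T\le\kappa_j$ or $r\le13/6$. In the first case $q_T/\kappa_j>2^{i-1}$. In the second, eq. (22) gives $\Psi(K_j)-\Psi(K_{j_-})\ge\frac{13}6(i-1)\ln2$. Hence

$$\frac{m_j}{m_{j_-}}\le e\,(1+i)\,4^i\max\big(e^{-2^{i-1}},\,2^{-13(i-1)/6}\big).$$

This is summable in $i$, and so

$$\sum_jm_j\le C\sum_{j\ \rm central}m_j .\tag{23}$$

### 5.2 Lower bound on the true integral

Define $Z_j=\int X_j\,\kappa_j^{-2}e^{-X/\kappa_j^2}\,dZ$. By eq. (7), $\sum_jZ_j\le2Z$. We shall prove that, for every central $j$,

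$$Z_j\ge\Big(\frac\delta{2+\tau}\Big)^{c(1+\tau)}m_j .\tag{24}$$

Write $\kappa=\kappa_j$, $K=2\kappa$ and $\epsilon=\delta/[32A(1+\tau)]$. We keep only the events in which no vertex changes flavour, the marked emission is on side 1, and all other emissions have $\ell<\epsilon Q$.

Treat the unmarked emissions as a Poisson process with intensity

$$A_{f_0^\sigma}\,a(k)\,e^{-k^2/\kappa^2}\,\theta_{\ell<\epsilon Q}\,\frac{d\eta\,d^2\mathbf k}{2\pi k^2}$$

on side $\sigma$. Its mean multiplicity is

$$\mathcal N=A\int\frac{dk}k\,a(k)\,e^{-k^2/\kappa^2}\ln_+\frac{\epsilon Q}k .$$

Let $\mathbb E$ denote the average over this process and over $\mathbf k_0\sim g$. With $\mathbf k_*$ given by eq. (11),

$$Z_j\ge\frac{A_{f_0^1}\,e^{\mathcal N}}{2\pi\kappa^2}\,\mathbb E\Big[a(k_*)e^{-k_*^2/\kappa^2}\int_0^{\bar\eta_{1j}}d\eta_*\prod_\sigma\Big\{\frac Q{p_\sigma}\,\rho_{f_0}\Big(\frac{u_n}{P_\sigma}\Big)e^{-\int V}\prod_i\frac{w_{f_0f_0}(z_i)}{A_{f_0}}\Big\}\Big].\tag{25}$$

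The product over $i$ includes the marked emission.

*A set of events with probability at least $1/6$.* Consider the integral

$$I=A\int\frac{dk}k\,a(k)\ln_+\frac Qk\;\frac{k^2}{\kappa^2}e^{-k^2/\kappa^2}.$$

Apply eq. (2) with $\mu=K$, together with $\ln_+(Q/k)\le\ln_+(Q/K)+\ln_+(K/k)$. This gives $I\le C\big(r(K)+Aa_0\big)\le C_1$, where $C_1$ is a constant because $j$ is central.

For the unmarked emissions of both sides, azimuthal symmetry and direct integration give

$$\mathbb E\Big|\sum\mathbf k_i\Big|^2\le\kappa^2I,\qquad\mathbb E\sum\ell_i\le A\epsilon Q\tau\le\frac{\delta Q}{32}.$$

By Markov's inequality, with probability at least $\frac12$ we have both

$$\Big|\sum\mathbf k_i\Big|\le2\sqrt{C_1}\,\kappa\qquad\text{and}\qquad\sum\ell_i\le\delta Q/8 .$$

Any disc of radius $\lambda$ has $g$-measure at most $1-e^{-1}$. So, given the emissions, the conditions $k_0\le2\lambda$ and $k_*>\lambda$ hold together with probability at least $e^{-1}-e^{-4}>\frac13$. We restrict eq. (25) to the events satisfying all four conditions.

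*Kinematics of these events.* Put $C_2=3+2\sqrt{C_1}$. Since $q_T\le\kappa$, $\lambda\le\kappa$ and $2\lambda\le\delta Q/8$,

$$k_*\le C_2\kappa,\qquad k_*\le q_T+\delta Q/4\le2Q .$$

Restrict the marked rapidity to

$$0<\eta_*<\ln\Big(1+\frac{\delta Q}{4C_2\kappa}\Big).$$

Because $\kappa\le2Q$, this interval lies below $\bar\eta_{1j}$, and its length is at least $c\,\delta\,l_j$. On it, $\ell_*\le q_T+\delta Q/2$.

On each side, $u_n$ equals $Q$ plus one light-cone component of all the emissions. Therefore

$$u_n\le Q+q_T+\tfrac58\delta Q\le\min\big(3Q,\ (1-\tfrac38\delta)P_\sigma\big).$$

*The factors in eq. (25).* We now have $\rho_{f_0}\ge c_-(3\delta/8)^\nu$ and $e^{-k_*^2/\kappa^2}\ge e^{-C_2^2}$. By eq. (2), $a(k_*)\ge a(2Q)\ge\frac12a_0e^{-\beta_0\tau/2}$. By eq. (3), the product of kernels is bounded by a telescoping product:

$$\frac Q{p_\sigma}\prod_i\frac{w_{f_0f_0}(z_i)}{A_{f_0}}\ge\frac Q{p_\sigma}\Big(\frac{p_\sigma}{u_n}\Big)^2\ge\frac19 .$$

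Finally, eq. (4) and $u\le3Q$ give $\sum_\sigma\int V\,d\eta\le A\int a(k)\ln_+(3Q/k)\,dk/k$. Subtracting $\mathcal N$,

$$\begin{aligned}\sum_\sigma\int V\,d\eta-\mathcal N&\le A\,S(3Q)\ln\frac3\epsilon+A\int\frac{dk}k\,a(k)\big(1-e^{-k^2/\kappa^2}\big)\ln_+\frac Qk\\&\le A(1+\tau)\ln\frac3\epsilon+\Psi(K)+e^4I .\end{aligned}$$

In the last step we used eq. (21) for $k>K$. For $k<K$ we used $1-e^{-y}\le e^4ye^{-y}$, valid for $0\le y\le4$.

Multiplying these bounds gives eq. (24). All constants can be absorbed into its exponent, since $(2+\tau)/\delta\ge2$. Eqs. (20), (23) and (24), together with $Z_\emptyset\le Z$, now give $\mathcal M/Z\le\mathcal B$.

### 5.3 Work per event

Initialization takes $O(L)$ operations. Each chain covers a rapidity interval of length at most $L$. By eq. (19), the veto algorithm examines $O(a_0L^2)$ candidates on average. The function $F$ is evaluated in $O(L)$ operations plus a constant number per emission.

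The exponential in eq. (16) need not be computed. It is the probability that a Poisson process of rate $V-R-\partial_\eta\ln h$ has no points. This rate lies between $0$ and $A_GS(P_\sigma)+\gamma a_0=O(a_0L)$. Thinning therefore decides the outcome with $O(a_0L^2)$ evaluations of $V$ and $R$ on average, each a one-dimensional integral.

A trial thus costs $O\big(L(1+a_0L)\big)$ operations on average. Moreover,

$$a_0L=a_0\ln\frac4{x_1x_2}+\frac4{\beta_0}\big(e^{\beta_0\tau/2}-1\big).$$

Wald's identity and an increase of $c$ complete the proof of Theorem 2. ∎

### 5.4 Comparison with rejection on a longitudinal CMC

Suppose that events with the correct parton types and light-cone components were supplied at no cost by an ideal longitudinal CMC. The transverse constraint could then be imposed by accepting an event with probability $g(\mathbf q+\sum\mathbf k_i)/g(0)$.

**Corollary.** *Fix $\Lambda,\lambda,x_1,x_2$, and keep $\delta$ bounded away from zero. For large $Q$ and every such $q_T$, this procedure needs on average at least $(Q/\lambda)^{1/5}$ trials. The algorithm of section 3 needs $(Q/\lambda)^{o(1)}$ operations.*

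*Proof.* The second statement follows from Theorem 2, since $\tau=O(\ln\ln Q)$.

The acceptance of the rejection procedure is $\pi\lambda^2Z(\mathbf q)/\int Z(\mathbf q')\,d^2\mathbf q'$, taken at fixed $Q$. Apply eq. (24) with $j=j_+$ to all $|\mathbf q'|\le\delta Q/2$. This shows that the denominator is at least $(Q/\lambda)^{-o(1)}$.

For the numerator we use $Z\le\mathcal M$ and eq. (20). The term $Z_\emptyset$ is at most $h^1_{f_0^1}(0,Q)\,h^2_{f_0^2}(0,Q)/(\pi\lambda^2)$ with the guides for $j=0$, by (G1) and (G2). Hence

$$\lambda^2Z\le(Q/\lambda)^{o(1)}\max_j\,(\lambda/\kappa_j)^2e^{-\Psi(K_j)} .$$

If $\kappa_j\ge\lambda(Q/\lambda)^{1/3}$, then $(\lambda/\kappa_j)^2\le(Q/\lambda)^{-2/3}$. Otherwise $\varphi_f\ge A_q\Delta$ gives

$$\Psi(K_j)\ge A_q\,a(Q)\ln^2\frac Q{K_j}\ge\Big(\frac{64}{27\beta_0}-o(1)\Big)\ln\frac Q\lambda .$$

Since $\beta_0\le11$, the coefficient $64/(27\beta_0)$ exceeds $1/5$. ∎

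## 6 Discussion and summary

The CMC of ref. [1] has been extended from one beam and one kinematic constraint to two beams and the full boson four-momentum. The truncation of the quark–gluon transitions, the FOAM stage and the transcendental equation have all been removed. The recoil between the hemispheres is treated exactly.

The cost bound is uniform in $q_T$. It covers the Sudakov region, the point $q_T=0$, and $q_T$ comparable to $Q$. In the resummation limit, where $\alpha_S\to0$ with $\tau$, $x_\sigma$ and $\delta$ fixed, the mean number of trials is bounded and the work is at most linear in $\ln(Q/\lambda)$.

The result has three limitations.

First, it concerns the leading-logarithmic kernel (C′), without the non-Sudakov form-factor. Any further factor between 0 and 1 can be multiplied into the weight of each event without loss of exactness, but Theorem 2 would then have to be re-examined.

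Second, the bound grows like a power of $1/(x_1x_2)$ at small $x$ and deteriorates at the kinematic limit.

Third, the closed-form guide was chosen to keep the proof short, and its constant $\gamma$ is large. Theorem 2 establishes how the cost scales, not a competitive efficiency at LHC parameters. A practical program should use a tighter guide, and Theorem 1 holds for any of them. For example, $\gamma\hat a$ may be replaced by the smallest function of $\eta$ allowed by (G2), which can only lower $\mathcal M$. We have not implemented the algorithm and report no numerical tests.

## Appendix: Proof of condition (G2)

For the guide (17), $\partial_\eta\ln h_f=\varphi_f(\Delta)-\gamma\hat a(\mu_0)$, and $\varphi_f(\Delta)\le A_f\Delta$. Put $\tilde\mu=\tilde ue^{-\eta}\ge\mu_0$. It suffices to show that

$$R_f+A_f\Delta-V_f(\mu)\le\gamma\,\hat a(\mu_0)\qquad\text{for all }\mu\ge\tilde\mu .$$

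Write $y=k/\tilde\mu$, so that $\tilde z=1/(1+y)$. By eq. (10), the azimuthal average of $T$ is at most $e^{-3k^2/K^2}\le1$.

*Case $\mu_0\le K$.* Here $\Delta=0$ and $h_q=h_G$. By eq. (4),

$$R_f-V_f\le A_f\int_0^\infty\frac{dy}y\,a(y\tilde\mu)\Big[(1+y)^{-\omega}-(1-y)^2\theta_{y<1}\Big]+B\int_0^\infty\frac{a(y\tilde\mu)\,dy}{(1+y)^{1+\omega}} .$$

The bracket is at most $2y$ for $y<1$, and at most $y^{-\omega}$ for $y>1$. By eq. (2), $a(y\tilde\mu)\le\hat a(\tilde\mu)\big(1+\ln_+(1/y)\big)$. The right side is therefore at most

$$\hat a(\tilde\mu)\big[A_f(4+1/\omega)+B(1+1/\omega)\big]\le\gamma\,\hat a(\mu_0).$$

*Case $\mu_0>K$.* The flavour-diagonal part of $R_f$ is at most

$$A_f\int_0^\infty\frac{dk}k\,a(k)\,e^{-3k^2/K^2}\le A_fS(K).$$

Indeed, the region $k>K$ contributes at most $a(K)e^{-3}/6$ to the integral. The region $K/2<k<K$ lies above $\lambda$, and it falls short of its share of $S(K)$ by at least $a(K)(1-e^{-3/4})\ln2$, which is larger.

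Eq. (2) gives $\int_0^{\mu_0}a(k)\,dk\le2\mu_0\hat a(\mu_0)$. With eq. (4) and $(1-y)^2\ge1-2y$, this yields

$$V_f(\mu)\ge A_fS(\mu_0)-4A_f\hat a(\mu_0).$$

The diagonal part of $R_f$, plus $A_f\Delta-V_f$, is thus at most $4A_f\hat a(\mu_0)$.

For the flavour-changing part we use $1-\tilde z\le k/\mu_0$, eq. (18), and eq. (2) twice. It is at most

$$\frac{Be^{5d/6}}{\mu_0}\int_0^\infty a(k)e^{-3k^2/K^2}dk\le2Be^{-d/6}a(K)\le2B(1+d)e^{-d/6}\hat a(\mu_0)\le6B\,\hat a(\mu_0).$$

The total is at most $10B\hat a(\mu_0)\le\gamma\hat a(\mu_0)$. ∎
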